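\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Y{\mathcal{Y}}
\def\ML{\mathcal{ML}}
\def\PML{\mathcal{PML}}
\def\MCG{\mathrm{MCG}}
\def\HH{\mathbb{H}^2}
\def\e{\epsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Quotients of the curve complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maher, Masai and Schleimer showed that coning off the curve complex
along symmetric curve sets, non-maximal train track sets, or disc sets
gives an unbounded hyperbolic space, on which the action of the
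mapping class group is strongly WPD.  We give a short proof, by
reducing each case to finding one pair of laminations which is not a
limit of pairs of curves from a common set.  For disc sets this needs
only an outermost arc argument, the Hilbert basis theorem, and Masur's
theorem that the limit set of a handlebody is nowhere dense.

Subject code: 37E30, 20F65, 57M50.
\end{abstract}

\tableofcontents

\section{Introduction}

Coning off a uniformly quasiconvex family of subsets of a Gromov
hyperbolic graph produces another hyperbolic graph, but the new graph
may well be bounded.  In this note we start from the curve graph
$\C(S)$ of an orientable surface $S$ of genus $g$ with $n$ punctures.
We cone off one of three families, each invariant under the mapping
class group $\MCG(S)$.

Symmetric curve sets: Let $q \colon S \to O$ be a cover, of degree at
least two, of an orientable orbifold.  Write $O^\circ$ for $O$ with
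its cone points removed, and $Y_q$ for the set of components of
preimages of curves in $O^\circ$.  Coning off every $Y_q$ gives
$\C_q(S)$.

Non-maximal train track sets: Call a train track, or a lamination,
\emph{maximal} if its complement consists of triangles and
once-punctured monogons.  Write $\C(\tau)$ for the set of curves that
a track $\tau$ carries.  Coning off $\C(\tau)$ for every non-maximal
$\tau$ gives $\C_\tau(S)$.

Compression body disc sets: Suppose that $S$ is closed and is the
upper boundary of a compression body $V$.  Write $D(V)$ for the set of
\emph{meridians}, the curves which bound discs in $V$.  Coning off
every $D(V)$ gives $\C_D(S)$.

Our aim is a new proof of the main theorem of Maher, Masai and
Schleimer \cite{MMS}.

\begin{theorem}\label{thm:main}
Let $Z$ be $\C_q(S)$ with $2g+n>4$, or $\C_\tau(S)$ with $2g+n>3$, or
$\C_D(S)$ with $S$ closed and $g \ge 2$.  Then $Z$ is Gromov
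hyperbolic and has infinite diameter, and the action of $\MCG(S)$ on
$Z$ is strongly WPD.
\end{theorem}

This is the combination of Theorems \ref{thm:hyp}, \ref{thm:disc},
\ref{thm:sym} and \ref{thm:track}.  The last three also determine the
loxodromic elements, so we recover the more detailed statements of
\cite{MMS} as well.

We take as known the same coarse geometry as \cite{MMS}: the
hyperbolicity and boundary of $\C(S)$, the WPD property of
pseudo-Anosov maps on $\C(S)$, and the quasiconvexity of the three
families.  The substance of the theorem is the existence of a
loxodromic element.  In \cite{MMS} this comes from three separate
sources.  For disc sets it is the stability theorem of Maher and
Schleimer \cite{MS}, whose proof uses splitting sequences, subsurface
projections and the distance formula.  For symmetric curves it is a
finiteness lemma of Masai \cite{Masai17}, with the
Royden--Earle--Kra theorem and a case analysis.  For train tracks it
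is Rauzy induction and the nesting lemma.  We use none of these.
Instead we show that it is enough to find two laminations which are
not \emph{joined} by the family (Definition \ref{def:joined}), and
then find them by a compactness argument in each case.

Several ingredients have antecedents.  The passage from bounded
projections to WPD is \cite[Theorem 2.4]{MMS}; see also \cite{AM}.
The disc surgery in Lemma \ref{lem:wave} is due to Casson and Long
\cite{CL,Long}, and was applied to extension problems by Ackermann
\cite{Ack}.  Reducing to a single handlebody, and then using the
smallness of its limit set, is the strategy of \cite{MS}.  These
papers use ascending chains of compression bodies, where we use the
observation of Guba \cite{Guba}, see also \cite{BMR}, that the Hilbert
basis theorem applies to equations in free groups.  Lemmas
\ref{lem:closed} and \ref{lem:dim} are close to results of Greenberg
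\cite{Gre} and Singerman \cite{Sin} on maximal Fuchsian groups, and
Masai \cite{Masai13} used quadratic differentials to push
pseudo-Anosov maps down covers.  The use of the principal stratum in
Proposition \ref{prop:track} is from Hamenst\"adt \cite[Lemma
2.5]{Ham}; Lemma \ref{lem:left} is what lets us apply it to train
tracks.

\section{Quotients of the curve graph}

Let $\Y$ be a family of sets of curves; we discard any empty members.
The \emph{electrification} $Z$ is obtained from $\C(S)$ by adding one
vertex for each $Y \in \Y$, attached to the curves of $Y$ by edges of
length $\frac12$.  If $\Y$ is $\MCG(S)$-invariant, then $\MCG(S)$ acts
on $Z$ by isometries.  We write $d$ and $d_Z$ for the metrics on
$\C(S)$ and $Z$.

\begin{theorem}\label{thm:hyp}
The graph $\C(S)$ is hyperbolic \cite{MM99}.  Each of the three
families above is uniformly quasiconvex \cite{RS}, \cite[Theorems 1.1
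and 1.3]{MM04}.  The electrification of a hyperbolic graph along a
uniformly quasiconvex family is hyperbolic \cite[Proposition
7.12]{Bow}, \cite[Corollary 2.4]{KR}.
\end{theorem}

The constants in \cite{RS} depend on the degree of the cover, which is
bounded in terms of $S$ because $|\chi(O)| \ge 1/42$.  On the
four-punctured sphere $\C(S)$ means the Farey graph, for which the
facts we quote are classical.

\subsection{Laminations and quadratic differentials}\label{sec:lam}

We regard curves as points of the space $\PML$ of projective measured
laminations, and we identify measured laminations with measured
foliations.  See \cite{FLP,PH} for background.  Let $\U \subset \PML$
be the set of laminations $\lambda$, other than curves, such that
$i(\lambda,\nu)>0$ for all $\nu \ne \lambda$ in $\PML$.  These
laminations are minimal, filling and uniquely ergodic.  By continuity
of the intersection number, if a sequence of multicurves converges to
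$\lambda \in \U$, then so does any sequence of multicurves disjoint
from them.

A pseudo-Anosov map $f$ acts on $\PML$ with north-south dynamics, and
its fixed points $\lambda^\pm(f)$ lie in $\U$.  We need four more
standard facts.

\begin{enumerate}
\item[(F1)] The pairs $(\lambda^+(f),\lambda^-(f))$ are dense in
$\PML \times \PML$.  (The action on $\PML$ is minimal, and if $f_1$
and $f_2$ are independent then the pair of $f_1^k f_2^k$ tends to
$(\lambda^+(f_1),\lambda^-(f_2))$.)

\item[(F2)] The set $\U$ is residual.  (It is dense by (F1).  Its
complement consists of the countably many curves and, for $k \ge 1$,
the closed set of those $\lambda$ having zero intersection with some
$\nu$ at distance at least $1/k$ from $\lambda$.)

\item[(F3)] The loxodromic elements for $\C(S)$ are the pseudo-Anosov
maps \cite{MM99}.  A sequence of curves converges to the attracting
point of $f$ in $\partial\C(S)$ if and only if it converges to
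$\lambda^+(f)$ in $\PML$ \cite{Kla}.

\item[(F4)] Say that $\mu,\nu \in \ML$ \emph{fill} if
$i(\mu,\zeta)+i(\nu,\zeta)>0$ for all $\zeta \ne 0$.  This is an open
condition.  A filling pair is the pair of horizontal and vertical
foliations of a unique marked integrable quadratic differential
$\phi(\mu,\nu)$, and this gives a homeomorphism from the set of
filling pairs to the space of non-zero quadratic differentials over
$\T(S)$ \cite{GM}.
\end{enumerate}

Note that $\lambda \in \U$ fills with every other point of $\PML$.

\subsection{WPD actions on quotients}

Following Bestvina and Fujiwara \cite{BF}, a loxodromic element $f$
for $Z$ is \emph{WPD} if for all $x \in Z$ and $r>0$ there is an $N$
such that only finitely many group elements move both $x$ and $f^Nx$
by less than $r$.  It suffices to check this for one point $x$.  The
action is \emph{strongly WPD} if the group is not virtually cyclic,
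some element is loxodromic, and all loxodromic elements are WPD.  Such
an action is non-elementary \cite[Proposition 6]{BF}.  Pseudo-Anosov
maps are WPD on $\C(S)$ \cite[Proposition 11]{BF}.

\begin{definition}\label{def:joined}
Two points $\lambda^+,\lambda^- \in \PML$ are \emph{joined} by $\Y$ if
$(\lambda^+,\lambda^-)$ lies in the closure of
$\bigcup_{Y \in \Y} Y \times Y$.  That is, there are $Y_j \in \Y$ and
$a_j,b_j \in Y_j$ with $a_j \to \lambda^+$ and $b_j \to \lambda^-$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $Z$ be the electrification of $\C(S)$ along an
$\MCG(S)$-invariant family $\Y$ of $Q$-quasiconvex sets.
\begin{enumerate}
\item[(a)] A mapping class $f$ is loxodromic on $Z$ if and only if it
is pseudo-Anosov and $\lambda^+(f)$, $\lambda^-(f)$ are not joined.
In this case $f$ is WPD on $Z$.
\item[(b)] If some two points of $\PML$ are not joined, then $Z$ has
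infinite diameter and the action on $Z$ is strongly WPD.
\end{enumerate}
\end{theorem}

\begin{proof}
As $d_Z \le d$, only pseudo-Anosov maps can be loxodromic on $Z$.  Fix
one, $f$, and a curve $x_0$.  The curves $x_k = f^k x_0$ form a
quasigeodesic in $\C(S)$.  For each curve $y$ let $\pi(y)$ be an index
$k$ minimizing $d(y,x_k)$, chosen so that $\pi(fy)=\pi(y)+1$.  The
usual properties of nearest point projection in a hyperbolic space,
with (F3), give an integer $D$ such that:
\begin{enumerate}
\item[(i)] $|\pi(y)-\pi(z)| \le D$ if $y$ and $z$ are adjacent;
\item[(ii)] if $\pi(y)+D \le k \le \pi(z)-D$, then every geodesic from
$y$ to $z$ has a vertex within $D$ of $x_k$;
\item[(iii)] $\pi(y_j) \to \pm\infty$ if and only if
$y_j \to \lambda^\pm(f)$ in $\PML$.
\end{enumerate}
We may translate members of $\Y$ by powers of $f$.  So, by (iii), the
points $\lambda^\pm(f)$ are not joined exactly when
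\begin{equation}\label{eq:bounded}
\sup_{Y \in \Y} \operatorname{diam} \pi(Y) < \infty .
\end{equation}

Suppose that $y,z \in Y$ and $\pi(z)-\pi(y) = 2D+m$ with $m \ge 0$.
By (ii) and quasiconvexity, some $x_k$ and $x_{k+m}$ are both within
$D+Q$ of $Y$.  Hence $d_Z(x_0,x_m) \le 2(D+Q)+1$.  If $f$ is
loxodromic on $Z$ this bounds $m$, and \eqref{eq:bounded} holds.
Conversely, \eqref{eq:bounded} and (i) give a constant $C$ with
\begin{equation}\label{eq:lip}
|\pi(y)-\pi(z)| \le C\, d_Z(y,z)
\end{equation}
for all curves $y$ and $z$.  Then $d_Z(x_0,x_k) \ge |k|/C$, so $f$ is
loxodromic on $Z$.

Next we deduce WPD from \eqref{eq:lip}.  Choose $m>0$ so that only
finitely many mapping classes move both $x_0$ and $x_m$ by at most
$2D$ in $\C(S)$.  Given $r$, take an integer $k \ge Cr+D$, put
$N=2k+m$, and fix a geodesic $\gamma$ in $\C(S)$ from $x_0$ to $x_N$.
Suppose that $h$ moves $x_0$ and $x_N$ by less than $r$ in $Z$.  By
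\eqref{eq:lip} and (ii), there are vertices $u,v$ of $\gamma$ with
$d(hu,x_k) \le D$ and $d(hv,x_{k+m}) \le D$.  There are finitely many
pairs $(u,v)$.  If $h$ and $h'$ give the same pair, then $h'h^{-1}$
moves $x_k$ and $x_{k+m}$ by at most $2D$ in $\C(S)$.  So there are
only finitely many $h$, proving (a).

The pairs which are not joined form an open set.  If it is non-empty,
then (F1) and (a) provide a loxodromic element.  As $\MCG(S)$ is not
virtually cyclic, (b) follows.
\end{proof}

\begin{remark}\label{rem:limit}
If $\lambda^+(f)$ lies in the closure of a single $Y \in \Y$, then $f$
is not loxodromic on $Z$, since $\pi(Y)$ is unbounded by (iii).
\end{remark}

\section{The compression body graph}

In this section $S$ is closed, of genus at least two.  We fix a
hyperbolic metric and realize all curves as geodesics.  Bars denote
closures in $\PML$.

\begin{theorem}\label{thm:disc}
For the action of $\MCG(S)$ on $\C_D(S)$:
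\begin{enumerate}
\item[(a)] $f$ is loxodromic if and only if it is pseudo-Anosov and
there is no handlebody $V$ with $\lambda^+(f) \in \overline{D(V)}$;
\item[(b)] $\C_D(S)$ has infinite diameter and the action is strongly
WPD.
\end{enumerate}
\end{theorem}

The main step is the following.

\begin{proposition}\label{prop:disc}
If distinct $\lambda^+,\lambda^- \in \U$ are joined by disc sets, then
$\lambda^+ \in \overline{D(V)}$ for some handlebody $V$.
\end{proposition}

We prepare two lemmas.  The first makes a short meridian from two long
ones.

\begin{lemma}\label{lem:wave}
Let $a \ne b$ be meridians of a handlebody $V$.  Suppose that $a$ is
longer than $L$, and that $b$ meets the interior of every subarc of
$a$ of length $L$.  Call a subarc of $b$ \emph{small} if its interior
misses the interior of some subarc of $a$ of length $L$.  Then $V$ has
a meridian $\alpha \cup \beta$, where $\alpha \subset a$ has length
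less than $L$ and $\beta \subset b$ is small.
\end{lemma}

\begin{proof}
Choose transverse discs $A$ and $B$ bounded by $a$ and $b$, and call
the arcs of $A \cap B$ \emph{chords}.  They pair off the points of
$a \cap b$.  They are disjoint, so if the ends of one chord bound a
subarc of $a$ or of $b$, then any chord with one end in the interior
of that subarc has both ends there.

Consider pairs of subarcs $\alpha \subset a$ and $\beta \subset b$,
both bounded by the ends of the same chord, with $\beta$ small.  A
chord which is outermost in $B$ gives such a pair.  Choose a pair with
$\alpha$ shortest.

Suppose that $\alpha$ has length at least $L$.  Then some chords have
their ends in the interior of $\alpha$.  Among these take one which is
outermost in $B$.  It cuts off a subarc of $b$ whose interior misses
the interior of $\alpha$, and which is therefore small.  It also cuts
off a proper subarc of $\alpha$, contrary to our choice.  So $\alpha$
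has length less than $L$.

If the interiors of $\alpha$ and $\beta$ met, then the chord from a
common point would cut off proper subarcs of both, again contrary to
our choice.  So $\alpha \cup \beta$ is simple.  It is essential
because geodesics form no bigons.  It is null-homotopic in $V$ because
$\alpha$ and $\beta$ are both homotopic to the chord, so it is a
meridian by Dehn's lemma.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $c_1,c_2,\ldots$ be curves.  Suppose that for each $m$ some
handlebody has $c_1,\ldots,c_m$ as meridians.  Then some handlebody
has every $c_k$ as a meridian.
\end{lemma}

\begin{proof}
Let $R_m$ be the set of homomorphisms
$\pi_1 S \to \mathrm{SL}_2(\mathbb{C})$ which kill $c_1,\ldots,c_m$.
These form a descending chain of affine algebraic sets.  By the
Hilbert basis theorem there is an $m$ with $R_k=R_m$ for all
$k \ge m$.  Take a handlebody $V$ with meridians $c_1,\ldots,c_m$.
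The group $\pi_1 V$ is free, so it embeds in
$\mathrm{SL}_2(\mathbb{C})$.  The composition
$\pi_1 S \to \pi_1 V \hookrightarrow \mathrm{SL}_2(\mathbb{C})$ lies
in $R_m$, and so kills every $c_k$.  By Dehn's lemma every $c_k$ is a
meridian of $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Filling in the lower boundary embeds any compression body in a
handlebody.  So there are handlebodies $V_j$ and $a_j,b_j \in D(V_j)$
with $a_j \to \lambda^+$ and $b_j \to \lambda^-$.  After passing to a
subsequence, $a_j$ and $b_j$ also converge in the Hausdorff topology,
to laminations $\Lambda^+$ and $\Lambda^-$.  Here $\Lambda^\pm$ is the
support of $\lambda^\pm$ together with finitely many diagonals of its
complementary polygons.  Thus the closure of each leaf of
$\Lambda^\pm$ contains $\lambda^\pm$.

Fix a transverse measure on $\lambda^+$, and write $\|\gamma\|$ for
the measure it gives to a geodesic segment $\gamma$.  There are no
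atoms, so $\|\gamma\|$ depends continuously on $\gamma$.  It vanishes
on segments of $\Lambda^+$.

We claim that for each $\e>0$ there is an $L$ such that the following
holds for all large $j$: if a subarc $\beta \subset b_j$ fails to
cross some subarc of $a_j$ of length $L$, then $\beta$ has length less
than $L$ and $\|\beta\|<\e$.  Otherwise, taking limits, we find a leaf
of $\Lambda^+$ which is not crossed by some $\beta \subset \Lambda^-$,
where $\beta$ is either a whole leaf or a segment with
$\|\beta\| \ge \e$.  In both cases $\beta$ crosses $\lambda^+$, and so
crosses every leaf of $\Lambda^+$.  This proves the claim.

For large $j$ the curves $a_j$ and $b_j$ are longer than $L$, and
every subarc $\alpha \subset a_j$ of length at most $L$ has
$\|\alpha\|<\e$.  By the claim and Lemma \ref{lem:wave}, $V_j$ then
has a meridian $c=\alpha\cup\beta$ of length less than $2L$ with
\[ i(c,\lambda^+) \le \|\alpha\|+\|\beta\| < 2\e . \]
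Only finitely many curves have length less than $2L$, so one such $c$
is a meridian of infinitely many $V_j$.

Apply this with $\e=1,\frac12,\frac13,\ldots$, each time keeping only
those infinitely many $j$.  We obtain curves $c_k$ with
$i(c_k,\lambda^+)<2/k$ which satisfy the hypothesis of Lemma
\ref{lem:hilbert}.  So they all lie in one disc set $D(V)$.  Their
lengths are bounded below, so any accumulation point of the $c_k$ in
$\PML$ has zero intersection with $\lambda^+$.  As $\lambda^+ \in \U$,
we conclude that $c_k \to \lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Part (a) follows from Theorem \ref{thm:criterion}(a), Proposition
\ref{prop:disc} and Remark \ref{rem:limit}.  Masur \cite[Theorem
1.2]{Masur} showed that $\overline{D(V)}$ is nowhere dense in $\PML$
for every handlebody $V$.  There are countably many disc sets, so by
(F2) and the Baire category theorem some $\lambda^+ \in \U$ lies in
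none of these closures.  It is joined to no other point of $\U$, and
Theorem \ref{thm:criterion}(b) applies.
\end{proof}

\section{The co-symmetric curve graph}

A pseudo-Anosov map is \emph{symmetric} if it is the lift of a
pseudo-Anosov map under an orbifold cover $S \to O$ of degree at least
two, and \emph{asymmetric} otherwise.

\begin{theorem}\label{thm:sym}
Suppose that $2g+n>4$.  For the action of $\MCG(S)$ on $\C_q(S)$:
\begin{enumerate}
\item[(a)] $f$ is loxodromic if and only if it is an asymmetric
pseudo-Anosov map;
\item[(b)] $\C_q(S)$ has infinite diameter and the action is strongly
WPD.
\end{enumerate}
\end{theorem}

Let $\phi \ne 0$ be a quadratic differential on $S = \HH/\Gamma$.  Let
$\Delta(\phi)$ be the stabilizer in $\mathrm{PSL}_2(\mathbb{R})$ of
its lift $\tilde\phi$.  This is a closed subgroup containing $\Gamma$,
and it is proper, since most rotations do not preserve $\tilde\phi$.
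Its Lie algebra is invariant under $\Gamma$, which acts irreducibly,
so $\Delta(\phi)$ is discrete.  We call $\phi$ \emph{symmetric} if
$\Delta(\phi) \ne \Gamma$.  Equivalently, $\phi$ is pulled back by an
orbifold cover of degree at least two.

\begin{lemma}\label{lem:closed}
A non-zero limit of symmetric differentials is symmetric.
\end{lemma}

\begin{proof}
Let $\phi_j \to \phi$ with each $\phi_j$ symmetric.  Uniformize so
that the groups $\Gamma_j$ converge algebraically to $\Gamma$ and
$\tilde\phi_j \to \tilde\phi$ locally uniformly.  Then any limit of
elements of the groups $\Delta(\phi_j)$ lies in $\Delta(\phi)$.

Choose a ball $B \subset \HH$ whose image in $\HH/\Gamma$ has more
than half of the total area.  The same holds in $\HH/\Gamma_j$ for
large $j$, so this image does not inject into $\HH/\Delta(\phi_j)$.
Thus some $\delta_j \in \Delta(\phi_j) \setminus \Gamma_j$ has
$\delta_j B \cap B \ne \emptyset$.  Pass to a subsequence so that
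$\delta_j \to \delta \in \Delta(\phi)$.

Suppose that $\delta \in \Gamma$, and choose $\gamma_j \in \Gamma_j$
tending to $\delta$.  The elements
$\delta_j\gamma_j^{-1} \in \Delta(\phi_j)$ are non-trivial and tend to
the identity.  A Lie group has no small subgroups, so suitable powers
of them accumulate at non-trivial elements as close to the identity as
we please.  This contradicts the discreteness of $\Delta(\phi)$.  So
$\delta \notin \Gamma$.
\end{proof}

\begin{proposition}\label{prop:sym}
If distinct $\lambda^+,\lambda^- \in \U$ are joined by symmetric curve
sets, then $\phi(\lambda^+,\lambda^-)$ is symmetric, for any choice of
transverse measures.
\end{proposition}

\begin{proof}
There are covers $q_j \colon S \to O_j$ and curves $\alpha_j,\beta_j$
in $O_j^\circ$ whose preimages have components tending to $\lambda^+$
and $\lambda^-$ respectively.  As $\lambda^\pm \in \U$, the full
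preimages have the same projective limits.  Give $\alpha_j$ and
$\beta_j$ weights so that $q_j^{-1}(\alpha_j) \to \lambda^+$ and
$q_j^{-1}(\beta_j) \to \lambda^-$ in $\ML$.  For large $j$ these
preimages fill $S$, so $\alpha_j$ and $\beta_j$ fill $O_j^\circ$.  By
(F4),
\[ q_j^*\,\phi(\alpha_j,\beta_j)
 = \phi\bigl(q_j^{-1}(\alpha_j),q_j^{-1}(\beta_j)\bigr)
 \longrightarrow \phi(\lambda^+,\lambda^-), \]
and Lemma \ref{lem:closed} applies.
\end{proof}

It remains to see that asymmetric differentials exist.

\begin{lemma}\label{lem:dim}
If $2g+n>4$ and $S \to O$ is an orbifold cover of degree $e \ge 2$,
then $\dim \T(O) < \dim \T(S)$.
\end{lemma}

\begin{proof}
Let $O$ have genus $g'$, with $m$ cone points and $n'$ punctures.
Each cone point contributes at least $\frac12$ to $|\chi(O)|$, so
$2|\chi(O)| \ge 4g'-4+m+2n'$.  Also $|\chi(O)|=(2g-2+n)/e$ and
$n' \ge n/e$.  Hence the complex dimension of $\T(O)$ is
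\[ 3g'-3+m+n' \;\le\; 2|\chi(O)|+1-n' \;\le\; 1+\frac{4g-4+n}{e}
   \;\le\; 2g-1+\frac n2 . \]
The last expression is less than $3g-3+n$ precisely when $2g+n>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
A symmetric pseudo-Anosov map preserves some non-empty $Y_q$, so it is
not loxodromic.  Conversely, let $f$ be pseudo-Anosov and not
loxodromic.  By Theorem \ref{thm:criterion}(a) and Proposition
\ref{prop:sym}, the differential
$\phi=\phi(\lambda^+(f),\lambda^-(f))$ is symmetric.  Represent $f$ by
a map which is affine in the flat coordinates of $\phi$.  The group
$\Delta(\phi)$ consists of the affine homeomorphisms of
$(\HH,\tilde\phi)$ with derivative $\pm I$, so every lift of $f$
normalizes it.  Thus $f$ descends to an affine map of
$\HH/\Delta(\phi)$ with the same derivative, and $f$ is symmetric.
This proves (a).

Symmetric differentials lie over the union of the countably many
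submanifolds $\T(O) \subset \T(S)$.  By Lemma \ref{lem:dim} they form
a meagre set.  By (F2), (F4) and the Baire category theorem, there is
an asymmetric differential whose horizontal and vertical laminations
lie in $\U$.  These are not joined, by Proposition \ref{prop:sym}, and
Theorem \ref{thm:criterion}(b) applies.
\end{proof}

\section{Non-maximal train tracks}

\begin{theorem}\label{thm:track}
Suppose that $2g+n>3$.  For the action of $\MCG(S)$ on $\C_\tau(S)$:
\begin{enumerate}
\item[(a)] $f$ is loxodromic if and only if it is a pseudo-Anosov map
whose invariant laminations are maximal;
\item[(b)] $\C_\tau(S)$ has infinite diameter and the action is
strongly WPD.
\end{enumerate}
\end{theorem}

As in \cite{MMS}, two curves are \emph{maximally filling} if, in
minimal position, they cut $S$ into squares, hexagons and
once-punctured bigons.  The \emph{principal stratum} is the open set
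of quadratic differentials with simple zeros and with a simple pole at
every puncture.  For a filling pair of curves $a$ and $c$, a
complementary $2k$-gon corresponds to a point of cone angle $k\pi$ in
$\phi(a,c)$.  So $a$ and $c$ are maximally filling exactly when
$\phi(a,c)$ is in the principal stratum.

\begin{lemma}\label{lem:left}
For each non-maximal train track $\tau$ there is a curve $c$ such that
no $a \in \C(\tau)$ is maximally filling with $c$.
\end{lemma}

\begin{proof}
If there is a curve disjoint from $\tau$, take it to be $c$.
Otherwise the complementary regions of $\tau$ are discs and
once-punctured discs.  The \emph{index} of a region $R$ with $k$ cusps
is $\chi(R)-k/2$, punctures being removed.  Every region of $\tau$ has
negative index, and, as $\tau$ is not maximal, some region $R_0$ has
index at most $-1$.  We may comb $\tau$ so that it is trivalent.

Follow a train path which takes the left branch at every fork.  It is
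eventually periodic.  Let $c$ be one period, so that $c$ runs over
each branch at most once in each direction.  Draw $c$ in a tie
neighbourhood of $\tau$, transverse to the ties and along the left
edge of each branch it traverses.  It leaves the left edge only where
two branches merge and $c$ arrives on the right-hand one.  There it
veers left, across the end of the other branch.  That other branch is
not used by $c$: in one direction this would repeat a directed branch,
and in the other it would need a right turn.  So $c$ is simple, and it
is essential since it is carried by $\tau$.

Draw $a \in \C(\tau)$ transverse to the ties and further from the
edges than $c$.  Then $c$ crosses $a$ only when veering left, so at
every crossing the tangent line of $c$ is turned slightly
anticlockwise from that of $a$.  Of the four corners at a crossing,
regard the two which miss the tie as cusps, and the other two as
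smooth.  The cusps are then the corners swept out anticlockwise from
$a$ to $c$.  Around a complementary region $P$ of $a \cup c$ the sides
alternate between $a$ and $c$, so exactly half of the corners of $P$
are cusps.  Thus a bigon has index $\frac12$, a square has index $0$,
and a hexagon or once-punctured bigon has index $-\frac12$.

The ties are transverse to $\partial P$.  By the Poincar\'e--Hopf
formula, the index of $P$ is the sum of the indices of the regions of
$\tau$ that it contains.  In particular no $P$ is a bigon, so $a$ and
$c$ are in minimal position.  The region containing $R_0$ has index at
most $-1$, so $a$ and $c$ are not maximally filling.
\end{proof}

\begin{remark}
Both \cite[Section 4]{MMS}, in its arXiv version, and \cite[Section
2]{Ham} use the stronger statement that no two curves carried by a
non-maximal track are maximally filling.  We were unable to justify
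that statement, because two carried curves may cross in both senses,
and then the corners of a region need not alternate.  Lemma
\ref{lem:left} is enough for our purposes.
\end{remark}

\begin{proposition}\label{prop:track}
Distinct maximal laminations $\lambda^+,\lambda^- \in \U$ are not
joined by non-maximal train track sets.
\end{proposition}

\begin{proof}
Suppose that non-maximal tracks $\tau_j$ carry curves
$a_j \to \lambda^+$ and $b_j \to \lambda^-$.  Let $c_j$ be given by
Lemma \ref{lem:left}, and pass to a subsequence so that $c_j \to \nu$
in $\PML$.  By symmetry we may assume that $\nu \ne \lambda^+$, so
that $\lambda^+$ and $\nu$ fill.  A zero of higher order, or a
puncture which is not a pole, would give a complementary region of
$\lambda^+$ of index at most $-1$.  So $\phi(\lambda^+,\nu)$ is in the
principal stratum.  By (F4) the same is true of $\phi(a_j,c_j)$,
suitably weighted, for large $j$.  Then $a_j$ and $c_j$ are maximally
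filling, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:track}]
If $\lambda^\pm(f)$ are maximal, then $f$ is loxodromic by Proposition
\ref{prop:track} and Theorem \ref{thm:criterion}(a).  Suppose instead
that one of them, say $\lambda^+(f)$, is not maximal.  Collapsing a
thin neighbourhood of it gives a track $\tau$ which carries it and has
the same complementary regions.  Approximating its weights by rational
ones gives multicurves carried by $\tau$ which tend to
$\lambda^+(f) \in \U$, and so their components do too.  By Remark
\ref{rem:limit}, $f$ is not loxodromic.  This proves (a).

For $2g+n>3$ the principal stratum is non-empty \cite{MSm}.  In it,
the differentials with a horizontal or vertical saddle connection form
a meagre set: there are countably many saddle connections, and
rotating the differential changes their directions.  By (F2), (F4) and
the Baire category theorem, some differential in the principal stratum
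has no such saddle connection and has both laminations in $\U$.  These
laminations are maximal, so they are not joined, and Theorem
\ref{thm:criterion}(b) applies.
\end{proof}

\end{document}
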